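\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\sB}{\mathsf B}

\title{Locating the Condensation Threshold for the Reversed HLS Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Minimizers of the free energies associated with the reversed Hardy--Littlewood--Sobolev inequality may contain a Dirac mass. We show that the threshold for this condensation, measured from the conformal exponent, equals an explicit quotient of Gamma functions up to absolute constants, for all dimensions $d\ge3$ and interaction powers $k>2$. The ratio of the two tends to $1$ as $d\to\infty$, uniformly in $k$, and to a constant $A_d>1$ as $k\to\infty$. We also prove that condensation persists when the dimension increases, as conjectured by Carrillo, Delgadino, Frank and Lewin.
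\end{abstract}
\maketitle

\section{Introduction}

For $k>0$ and $0<m<1$, this paper deals with the minimizers, among probability measures on $\R^d$, of the free energy
\[
\mathcal F_{m,k}[\mu]=\int_{\R^d}\frac{\mu_{ac}^m}{m-1}\,dx+\iint_{\R^d\times\R^d}\frac{|x-y|^k}{2k}\,d\mu(x)\,d\mu(y).
\]
They are the ground states of an aggregation equation with fast diffusion, and they optimize a reversed Hardy--Littlewood--Sobolev (HLS) inequality. A convenient parameter is
\[
\alpha=2-\frac{km}{d(1-m)},
\]
which decreases with $m$. The energy is bounded below exactly when $\alpha<1$, that is, $m>\frac d{d+k}$. The value $\alpha=0$ is the conformal case solved in \cite{DZ,NN}.

The main theorem of Carrillo and Delgadino \cite[Theorem 9]{CD} provides, for $\alpha<1$, a minimizer $(1-a)\delta_0+\rho$, where $\rho$ is a radial function of mass $a\in(0,1]$; see also \cite{DFH}. It leaves open when \emph{condensation}, meaning $a<1$, takes place. Condensation is excluded in \cite{CDDFH} if $d\le2$, if $\alpha\le0$, or if $k\le2+\frac4{d-2}$. Carrillo, Delgadino, Frank and Lewin \cite{CDFL} solved the case $k=4$, where it occurs exactly for $\frac d{d+4}<m<\frac{d-2}{d+2}(1+\frac4{3d})$. For other powers they gave numerical evidence, and they conjectured that the condensation region is monotone in each of $d$, $m$ and $k$.

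Our main result, Theorem~\ref{thm:main}, locates the value $\alpha_c(d,k)$ above which condensation occurs. Let
\[
\Theta(d,k)=\frac{2\,\Gamma(d)\,\Gamma(\frac{d+k}2)}{\Gamma(\frac d2)\,\Gamma(d+\frac k2)}.
\]
We prove that, with an absolute constant $C$,
\[
C^{-1}\Theta(d,k)\le\alpha_c(d,k)\le C\,\Theta(d,k)\qquad\text{for all }d\ge3,\ k>2,
\]
and that
\[
\lim_{d\to\infty}\ \sup_{k>2}\Big|\frac{\alpha_c}{\Theta}-1\Big|=0,\qquad
\lim_{k\to\infty}\frac{\alpha_c}{\Theta}=A_d\in(1,\infty).
\]
These two limits describe $\alpha_c$ along every sequence with $d+k\to\infty$. For comparison, the formula of \cite{CDFL} reads $\alpha_c(d,4)=(1+\frac4d)\Theta(d,4)$ for $d\ge6$. The relevant curves are drawn in Fig.~\ref{fig}.

Section 3 contains a comparison principle. It shows that $\alpha_c$ is well defined, and together with an estimate on hypergeometric kernels it yields the conjectured monotonicity in the dimension (Theorem~\ref{thm:dim}). Section 4 states the main theorem and says what remains open. Section 5 treats large dimensions by building a solution at the threshold from the conformal optimizer. Section 6 treats large powers, where the threshold is governed by a limiting system of integral equations. None of the arguments requires uniqueness of minimizers.

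The comparison principle combines the sliding method \cite{BN} with total positivity of order two \cite{Kar}. Lu \cite{Lu} recently used total positivity in a related comparison of dilates for the classical HLS system. The concentration of couplings on monotone sets, used in Section 6, is an idea from entropic optimal transport \cite{BGN}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.4,yscale=4.5]
\fill[gray!40] plot[domain=6:24] (\x,{8/(10+\x)}) -- plot[domain=24:6] (\x,{6/(6+\x)}) -- cycle;
\draw[->] (0,0)--(25,0) node[right]{$k$};
\draw[->] (0,0)--(0,1.05) node[above]{$m$};
\draw[thick] plot[domain=0:24,smooth] (\x,{6/(6+\x)}) node[right]{$\alpha=1$};
\draw[red,dashed] plot[domain=0:24,smooth] (\x,{12/(12+\x)}) node[right]{$\alpha=0$};
\draw[blue,thick] plot[domain=2:24,smooth] (\x,{1-\x/(\x+12-5760/(\x+6)/(\x+8)/(\x+10))});
\end{tikzpicture}
\caption{The parameter plane for $d=6$. The blue curve is $\alpha=\Theta$. In the shaded region, condensation already follows from the explicit bound of Proposition~\ref{prop:explicit}.}
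\label{fig}
\end{figure}

\section{Preliminaries}

From now on $d\ge3$, $k>2$ and $\alpha<1$. We write
\[
h=\frac d2,\quad \ell=h-1,\quad n=\frac k2,\quad \nu=n-1,\quad p=\frac1{1-m}=1+\frac{(2-\alpha)h}{n}.
\]
Radial functions and measures are expressed in the variable $t=|x|^2$, and $\vt=t\frac d{dt}$.

We use the following results from \cite[Theorem 9]{CD} and \cite[Theorem 3 and Sections 3--5]{CDDFH}. Minimizers exist, and up to translation they have the form $\mu=(1-a)\delta_0+\rho$, with $\rho$ positive, radial, nonincreasing and of finite $k$-th moment. Set
\[
V=|\cdot|^k*\mu,\qquad I=\int V\,d\mu,\qquad J=V(0),\qquad \tau=\frac{\alpha I}{2J}.
\]
The Euler--Lagrange conditions are
\begin{equation}\label{EL}
\frac{km}{1-m}\rho^{m-1}=u:=V-\tau J,\qquad \tau\le1,\qquad \tau=1\ \text{ if }a<1.
\end{equation}
Thus $\mu$ is a bounded function exactly when $\tau<1$. If $\tau=1$, then $\alpha>0$. In that case also $p<h$, since $u=O(t)$ at the origin and $\rho$ is integrable.

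We call $\vt\log f$ the \emph{slope} of a positive function $f$. If $f$ is a positive superposition of functions $f_y$ with slopes $w_y$, its slope $w$ satisfies
\begin{equation}\label{mix}
w=\E w_y,\qquad \vt w=\E\,\vt w_y+\operatorname{Var}w_y,
\end{equation}
where $y$ is weighted by $f_y(t)$. We often use Chebyshev's inequality in the following form: reweighting a probability measure by a nondecreasing factor does not decrease the mean of a nondecreasing function.

For real $h\ge\frac32$ and $\gamma>0$, let $K_{h,\gamma}(t,s)$ be the average of $(t+s-2\sqrt{ts}\cos\theta)^\gamma$ against $\sin^{2h-2}\theta\,d\theta$ on $(0,\pi)$. Put $K_{h,\gamma}(t)=K_{h,\gamma}(t,1)$ and $K=K_{h,n}$, so that $V(t)=\int K(t,s)\,d\mu(s)$. By dominated convergence, $K_{h,\gamma}$ and $\partial_hK_{h,\gamma}$ are $C^2$ in $t$. We have $K_{h,\gamma}(t)=t^\gamma K_{h,\gamma}(1/t)$ and the classical expansion
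\[
K_{h,\gamma}(t)={}_2F_1(-\gamma,1-h-\gamma;h;t)=\sum_{j\ge0}\binom\gamma j\frac{\Gamma(h)\Gamma(h+\gamma)}{\Gamma(h+j)\Gamma(h+\gamma-j)}\,t^j\qquad(t<1).
\]
Comparing coefficients on each side of the diagonal gives
\begin{gather}
\vt(\vt+\ell)K_{h,\gamma}=t(\vt-\gamma)(\vt-\gamma-\ell)K_{h,\gamma},\label{ode}\\
\partial_tK(t,s)=\tfrac nh(h+s\partial_s)K_{h+1,\nu}(t,s),\label{shift}
\end{gather}
and $\vt(\vt+\ell)K=n(n+\ell)tK_{h,\nu}$. The last identity integrates to
\begin{equation}\label{Kprime}
K'(t)=n(n+\ell)\int_0^1K_{h,\nu}(tr)\,r^\ell\,dr.
\end{equation}
For $h=d/2$, Jensen's inequality and the bound $\E e^{y\cos\theta}\le e^{y^2/2d}$ give
\begin{equation}\label{Kbounds}
(t+s)^n\le K(t,s)\le e^{n^2/2d}(t+s)^n .
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $\omega_\gamma$ be the slope of $K_{h,\gamma}$, and let $\omega=\omega_n$.
\begin{enumerate}
\item[(a)] For $\gamma\in\{\nu,n\}$, the function $\omega_\gamma$ increases from $0$ to $\gamma$. Moreover $\omega_\gamma(t)+\omega_\gamma(1/t)=\gamma$ and $\vt\omega_\gamma\ge\omega_\gamma(\gamma-\omega_\gamma)/k$.
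\item[(b)] The slope $v$ of $K'$ increases from $0$ to $\nu$, and $v\le\nu\omega/n$. With $\bar v=\nu-v$,
\begin{equation}\label{ricv}
(1-t)\vt v=t\bar v(\bar v+\ell)-v(v+h).
\end{equation}
\item[(c)] We have $\omega\le n\sqrt t$ for all $t$, and $\omega(\omega+h)\ge n^2t/4$ for $t\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The identity follows from the symmetry of the kernel, so it is enough to consider $t<1$. With $x=\omega_\gamma$ and $\bar x=\gamma-x$, equation \eqref{ode} becomes
\begin{equation}\label{ric}
(1-t)\vt x=t\bar x(\bar x+\ell)-x(x+\ell).
\end{equation}
Let $Y=x\bar x/k$. Near $t=0$ we have $\vt x\sim x>0$, hence $\vt x>Y>0$. As long as this holds, \eqref{ric} gives $0<x<\bar x$. The inequality $\vt x>Y$ is equivalent to
\[
t>T(x):=\frac{x(x+\ell+\bar x/k)}{\bar x(\bar x+\ell+x/k)}.
\]
At a first point $t<1$ of equality we would have $1\le Y(\log T)'(x)<Y(2/x+2/\bar x)=2\gamma/k\le1$, which is impossible.

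(b) The monotonicity and the limits follow from (a), \eqref{mix} and \eqref{Kprime}. Equation \eqref{ode} says that $(\vt+h)K'=(\vt-n)(\vt-n-\ell)K$. Applying $\vt$ gives \eqref{ricv}, while dividing by $K'$ gives
\[
v+h=t\big(1+v-2n-\ell+n(n+\ell)/\omega\big).
\]
For $t\le1$ we insert this into $v(v+h)\le t\bar v(\bar v+\ell)$ and find $n(n+\ell)v/\omega\le\nu^2+\nu\ell+v\le\nu(n+\ell)$. Since $\vt\omega=\omega(1+v-\omega)$, the claim is equivalent to $\vt\omega\le\omega(n-\omega)/n$. This is invariant under $t\mapsto1/t$.

(c) For $t\le1$, use \eqref{ric} together with $0\le\vt\omega\le\omega$ and $n/2\le n-\omega\le n$. For $t>1$ the first bound is trivial.
\end{proof}

Given $\tau\le1$ and $N\ge0$, let $\kappa(t)=K(t)-\tau+Nt^n$. A \emph{profile} with parameters $(h,p,\tau,N)$ is a positive function $u$ on $(0,\infty)$ such that, for some $c>0$,
\begin{equation}\label{profile}
u(t)=c\int_0^\infty\kappa(t/s)\,u(s)^{-p}s^{n+h}\,\frac{ds}s.
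\end{equation}
Dilates of a profile are profiles. By \eqref{EL}, every minimizer yields a profile with $N=(1-a)/a$.

The slope $\omega_\kappa$ of $\kappa$ is nondecreasing in $\tau$ and in $N$. It tends to $n$ at infinity. At the origin it tends to $1$ if $\tau=1$, and to $0$ otherwise. By \eqref{Kprime}, $\kappa$ is a positive superposition of $1$, $t^n$ and the functions $tK_{h,\nu}(rt)$ with $0<r\le1$. Hence $\omega_\kappa\le1+\omega_\nu$ when $N=0$. Moreover, Lemma~\ref{lem:kernel}(a) and \eqref{mix} show that $\omega_\kappa$ and the slope $w$ of any profile are increasing, with
\begin{equation}\label{curv}
\vt w\ge(w-1)(n-w)/k.
\end{equation}
Finally, $w(t)$ is the mean of $\omega_\kappa(t/s)$ under the normalized integrand of \eqref{profile}. These probability measures decrease stochastically as $t$ grows, so $w$ has the same limits as $\omega_\kappa$ at $0$ and $\infty$.

\section{Monotonicity in the Dimension}

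We start with the comparison principle.

\begin{proposition}\label{prop:comp}
Let $u_1,u_2$ be profiles with the same $n$, parameters $(h_i,p_i,\tau_i,N_i)$ and kernels $\kappa_i$. Assume $p_1\ge p_2$ and let $B=\sup(\omega_{\kappa_2}-\omega_{\kappa_1})\ge0$. Then
\[
h_2-h_1+(p_1-p_2)\,\omega_{\kappa_1}(0^+)\le(1+p_2)B.
\]
\end{proposition}

\begin{proof}
Suppose that the left side equals $(1+p_2)B'$ with $B'>B$. Let $w_i$ be the slope of $u_i$. Call $\lambda>0$ admissible if $w_2(t)\le w_1(\lambda t)+B'$ for all $t$. The $w_i$ are increasing and their limits satisfy this inequality strictly, so large $\lambda$ are admissible.

We claim that every admissible $\lambda$ satisfies the same inequality with $B$ in place of $B'$. After dilating $u_1$ we may take $\lambda=1$. As a function of $s$, the integrand of \eqref{profile} for $u_2$ divided by that for $u_1$ has slope at least
\[
-B+h_2-h_1+p_1w_1-p_2w_2\ge-B+(1+p_2)B'-p_2B'>0.
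\]
Since $\omega_{\kappa_2}(t/s)$ decreases in $s$, Chebyshev's inequality gives $w_2(t)\le w_1(t)+B$, as claimed.

As $w_1$ is uniformly continuous in $\log t$, an admissible $\lambda$ remains admissible after multiplication by a fixed factor smaller than one. So all $\lambda$ are admissible, and $n-w_1(0^+)\le B'$. On the other hand, convergence of \eqref{profile} at $s=0$ requires $h_1\ge p_1w_1(0^+)$, and convergence at infinity requires $n+h_2\le p_2n+w_2(0^+)$. Therefore
\[
(1+p_2)B'\le w_2(0^+)-n+p_2\big(n-w_1(0^+)\big)<p_2B',
\]
a contradiction.
\end{proof}

Let $\alpha_c(d,k)$ be the infimum of the values $\alpha<1$ for which some minimizer has $\tau=1$. We set $\alpha_c=1$ if there is no such value.

\begin{corollary}\label{cor:thr}
If $\alpha<\alpha_c$, all minimizers are bounded functions. If $\alpha_c<\alpha<1$, all minimizers have $a<1$. If a profile with $\tau=1$ and $N=0$ exists for some $\alpha<1$, then $\alpha=\alpha_c$.
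\end{corollary}

\begin{proof}
If $h_1=h_2$, $p_1>p_2$ and $\tau_1=1$, Proposition~\ref{prop:comp} gives $B>0$, which forces $N_2>N_1$. All the claims follow, since $p$ decreases with $\alpha$.
\end{proof}

\begin{theorem}\label{thm:dim}
Suppose that some minimizer for $(d,k,m)$ is not a bounded function. Let $d'>d$ and $\frac{d'}{d'+k}<m'\le m$. Then every minimizer for $(d',k,m')$ contains a Dirac mass.
\end{theorem}

Raising the dimension changes both sides of the inequality in Proposition~\ref{prop:comp}. The next lemma shows that the change in the kernel is the smaller effect.

\begin{lemma}\label{lem:dh}
Let $\tilde\omega$ be the slope of $K_{h,n}-1$. If $h\ge\frac32$ and $\nu\ell\ge\frac32$, then $\partial_h\tilde\omega\le\frac{\nu}{2(\nu+h)}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:dh}]
By \eqref{ricv}, the function $Z=(1-t)\vt v/v$ equals $t\bar v(\bar v+\ell)/v-v-h$, and $Z(0^+)=1$. Wherever $Z>1$ we have $\vt v>v$, so $t/v$ decreases, and then so does $Z$. Hence $Z\le1$ everywhere, that is,
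\begin{equation}\label{varrho}
\varrho:=\frac{t\bar v}v\le\frac{v+\ell+2}{\bar v+\ell}.
\end{equation}

Next we show that $\psi=\partial_hv/v$ is at most $\frac1{2(\nu+h)}$. Differentiating \eqref{ricv} in $h$ gives
\[
(1-t)\vt\psi=\varrho-1-\psi\big[\varrho(\nu\ell/\bar v+\nu+v)+v\big].
\]
The series expansions show that $\psi\to0$ at infinity and $\vt\psi\to0$ at the origin. So a positive supremum of $\psi$ is attained at a point of $[0,\infty)$ where the right side vanishes. Solving for $\psi$ there gives an increasing function of $\varrho$. By \eqref{varrho} we get $v+2-\bar v>0$ and
\[
\frac1\psi\ge\frac{\nu\ell}{\bar v}+\nu+v+(\bar v+\ell)\,\frac{\nu\ell/\bar v+\nu+2v}{v+2-\bar v}.
\]
The last fraction is at least $2$, because $\nu\ell/\bar v+\nu+2\bar v\ge\frac3{2\bar v}+3\bar v>4$. Thus $1/\psi\ge\nu\ell/\bar v+\bar v+2\nu+2\ell\ge2(\nu+h)$.

Finally, let $r=\partial_h\log\tilde\omega$. From $\vt\log\tilde\omega=1+v-\tilde\omega$ and $v\le\nu\omega/n\le\nu\tilde\omega/n$ we obtain
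\[
\vt\big((K-1)r\big)=(K-1)\,\partial_hv\le\frac{\nu}{2n(\nu+h)}\,\vt(K-1).
\]
Integrating from $0$ and using $\tilde\omega\le n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
By Corollary~\ref{cor:thr} and induction, we may assume $m'=m$ and $d'=d+1$. Let $u_1$ come from the given minimizer, so that $\tau_1=1$. Suppose that $u_2$ comes from a minimizer in dimension $d+1$ with $N_2=0$. The hypothesis on $m'$ and the remarks after \eqref{EL} give
\[
1+\frac{h+1/2}n<p<\min\Big\{h,\ 1+\frac{2h}n\Big\}.
\]
In particular $\nu\ell>\frac32$. Integrating Lemma~\ref{lem:dh} from $h$ to $h+\frac12$, we find $B\le\frac\nu{4(\nu+h)}<\frac1{2(1+p)}$. This contradicts Proposition~\ref{prop:comp}.
\end{proof}

\section{Location of the Threshold}

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following hold for $d\ge3$ and $k>2$.
\begin{enumerate}
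\item[(i)] $C^{-1}\Theta(d,k)\le\alpha_c(d,k)\le C\,\Theta(d,k)$.
\item[(ii)] As $d\to\infty$, $\alpha_c/\Theta\to1$ uniformly in $k$. If $\min\{d,k\}\ge C\log d$, then $|\alpha_c/\Theta-1|\le e^{-c\min\{d,k\}}$.
\item[(iii)] For each $d$, the limit $A_d=\lim_{k\to\infty}\alpha_c/\Theta$ exists and $A_d>1$.
\item[(iv)] For each $d$ there is $C_d$ such that, if $k\ge C_d$ and $\alpha_c<\alpha\le1/C_d$, every minimizer satisfies $C_d^{-1}(\alpha_c/\alpha)^2\le a\le C_d(\alpha_c/\alpha)^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{Kbounds} we have $I\le2^ne^{n^2/2d}J$; bounds of this type were used in \cite{CD,CDDFH} to exclude condensation. Also, $2^{n-1}\Theta$ is the mean of $(1+\xi_1)^n$ over $\xi\in\mathbb S^d$. Hence
\begin{equation}\label{easy}
2^{1-n}e^{-n^2/2d}\le\alpha_c\le1,\qquad 2^{1-n}\le\Theta\le2^{1-n}e^{n^2/2d}.
\end{equation}
Part (ii) follows from \eqref{easy} and Propositions~\ref{prop:slow} and \ref{prop:pert} below. Parts (iii) and (iv) follow from Propositions~\ref{prop:limit} and \ref{prop:order}, respectively. Parts (ii) and (iii) imply (i) outside a bounded set of pairs $(d,k)$, and \eqref{easy} covers that set.
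\end{proof}

\begin{remark}
The monotonicity in $k$ proposed in \cite{CDFL} cannot hold at fixed $m$, since $\alpha<0$ for large $k$. Its natural replacement is monotonicity at fixed $\alpha$. As $\Theta$ decreases in $k$, part (i) gives this up to an absolute factor. We do not prove that $\alpha_c$ is exactly monotone in $k$, and we do not compute $C$ or $A_d$.
\end{remark}

When $k$ is close to $2$, the theorem does not decide whether $\alpha_c<1$. The following bound complements the absence of condensation for $k\le2+\frac4{d-2}$.

\begin{proposition}\label{prop:explicit}
We have $\alpha_c\le\frac{4(k+d)}{d(k+2)}$. In particular, $\alpha_c<1$ if $d\ge5$ and $k>2+\frac8{d-4}$.
\end{proposition}

\begin{proof}
Let $\mu$ be a bounded minimizer. The identity $\int_0^\infty(u^{1-p}t^{\ell})'dt=0$ says that $\ell/(p-1)$ is the mean of $\omega_\kappa(t/s)$ under the weight $G(t/s)K_{h,\nu}(t,s)\,d\mu(t)\,d\mu(s)$, where $G(t)=\kappa(t)/(tK_{h,\nu}(t))$. Since $\omega_\kappa\le1+\omega_\nu$, the function $G$ is nonincreasing. By Chebyshev's inequality, the mean is at most that of $1+\omega_\nu(t/s)$ under $K_{h,\nu}\,d\mu\,d\mu$. By symmetry the latter is $1+\nu/2$. So $p-1\ge2\ell/(n+1)$, which means $\alpha\le\frac{4(k+d)}{d(k+2)}$.
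\end{proof}

\section{Large Dimensions}

\subsection{Moderate powers}
In this range, a minimizer without a Dirac mass lives on a thin shell.

\begin{proposition}\label{prop:slow}
Given $\eta>0$, we have $\alpha_c\le(1+\eta)^22^{1-n}$ for all large $d$ and all $1<n\le d^{1/4}$.
\end{proposition}

\begin{proof}
Constants in this proof depend only on $\eta$. We may assume $(1+\eta)^22^{1-n}<1$, so that $\nu\ge cn$. Suppose that a minimizer for $\alpha=(1+\eta)2^{1-n}$ has $a=1$. Let $w_0=h/p=n/(2-\alpha+n/h)$. Since $1+c\le2-\alpha\le1+\nu\log2$, both $w_0-1$ and $n-w_0$ are at least $cn$ for large $d$.

Choose $t_0$ with $w(t_0)=w_0$ and put $X=\log(t/t_0)$. By \eqref{curv}, $|w-w_0|\ge cn\min\{|X|,1\}$. Under $\mu$, the density of $X$ has logarithmic derivative $-p(w-w_0)$, and $pn\ge h$. So $|X|$ is stochastically dominated by a variable with density proportional to $\exp(-ch\int_0^x\min\{y,1\}\,dy)$. As $n=o(\sqrt h)$, it follows that $\E e^{n|X|}=1+o(1)$.

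Therefore $J\le(1+o(1))t_0^n$. By \eqref{Kbounds} and Jensen's inequality, $I\ge2^nt_0^ne^{n\E X}\ge(1-o(1))2^nt_0^n$. This gives $\alpha\le2J/I\le(1+o(1))2^{1-n}$, a contradiction.
\end{proof}

\subsection{Perturbation of the conformal optimizer}

\begin{proposition}\label{prop:pert}
There are $c_0,C_0>0$ such that $|\alpha_c/\Theta-1|\le e^{-c_0\min\{d,k\}}$ whenever $\min\{d,k\}\ge C_0\log d$.
\end{proposition}

In this subsection all constants are absolute. Set
\[
\eps=\frac d{n+d},\qquad z_0=\frac\eps{100},\qquad \delta=e^{-nz_0},\qquad \eta=d\sqrt\delta.
\]
We have $n\eps\ge\frac13\min\{d,k\}$. Taking $C_0$ large, we may therefore assume that $\eta$ is small and that $d\ge63$, $n\ge2$, $nz_0\ge1$ and $4+2d/n\le h/2$.

We use the variables $z=t/(1+t)$ and $b=1-z$. Let $\mm$ be the probability measure proportional to $(zb)^h\,dz$ on $[0,1]$; the norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to it. Put
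\[
\beta=\int b^\nu d\mm=\frac{d+1}{n+d}\,\Theta,\qquad q(z,z')=\frac{K_{h+1,\nu}(t,t')}{\beta(1+t)^\nu(1+t')^\nu}\le\frac1\beta.
\]
By stereographic projection, $q$ is the kernel $\beta^{-1}(|\xi-\xi'|/2)^{2\nu}$ on $\mathbb S^{d+2}$, restricted to zonal functions. It is continuous on $[0,1]^2$ and defines a symmetric Markov operator $Q$ on $L^2(\mm)$. Let
\[
\|g\|_*^2=\frac12\iint q(z,z')\big(g(z)-g(z')\big)^2d\mm\,d\mm+\eps\|g\|_2^2=\langle g,(1+\eps-Q)g\rangle.
\]
The spectral gap of $Q$ is of order $\eps$, which can be arbitrarily small. The following estimates are uniform nevertheless.

\begin{lemma}\label{lem:sob}
We have $\int b^{2\nu}d\mm\le\delta\beta$ and $\beta\le C\delta\eps^3$. If $\int g\,d\mm=0$, then $\|g\|_*^2\le C\langle g,(1-Q)g\rangle$. For all $g,S\in L^2(\mm)$,
\begin{gather}
\big\|Q|g|\big\|_\infty+\eps^{-1}\int_0^1Q|g|\,dz\le C\sqrt{\delta/\beta}\,\|g\|_*,\label{sob}\\
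\int|Sg|\,d\mm\le C\big(\sqrt{\delta/\beta}\,\|S\|_1+\|S\|_2\big)\|g\|_*.\label{dual}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sob}]
Since $(\log\Gamma)''(x)\ge1/x$,
\[
\frac1\beta\int b^{2\nu}d\mm=\frac{\Gamma(h+n+\nu)\,\Gamma(d+n+1)}{\Gamma(h+n)\,\Gamma(d+n+1+\nu)}\le\exp\Big(-\frac{\nu(h+1)}{d+2n}\Big)\le\delta.
\]
Let $Y_j$ be the normalized zonal harmonics. They satisfy $|Y_j|^2\le D_j:=\frac{2j+d+1}{d+1}\binom{j+d}j$. The Funk--Hecke formula (compare \cite{FL}) and Parseval's identity give $QY_j=\lambda_jY_j$ with
\[
\lambda_j=\prod_{i=1}^j\frac{i-n}{n+d+i},\qquad \sum_j\lambda_j^2D_j=\beta^{-2}\int b^{2\nu}d\mm\le\frac\delta\beta.
\]
Put $x_j=\min\{1,2(j+1)(j+d)/(n+d)\}\ge\eps$. The sequence $|\lambda_j|$ is nonincreasing, and $|\lambda_j|\le\exp(-\frac{j(j+d+1)}{2n+d})$ for $j\le n$. Hence $1-\lambda_j\ge cx_j$ for $j\ge1$. This proves the claim for functions of mean zero. It also gives $\|g\|_*^2\ge c\sum x_jg_j^2$ for every $g=\sum g_jY_j$.

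We claim that
\begin{equation}\label{sum}
\sum_j\lambda_j^2D_jx_j^{-3}\le C\delta/\beta.
\end{equation}
Only the indices $0\le j\le L$ with $x_j<1$ need attention. For these, $1\ge|\lambda_j|\ge1-\frac{j(j+d+1)}{n+d}\ge\frac12$. The sequence $D_jx_j^{-3}$ is nondecreasing, because $1+\frac d{j+1}\ge(1+\frac1{j+1})^6$. So its sum over $0\le j\le L$ is at most twice its sum over $L/2\le j\le L$, where $x_j\ge\frac14$. This proves \eqref{sum}. The term $j=0$ gives $\beta\le C\delta\eps^3$.

The Jacobi equation can be written as $(zbY_j'+h(1-2z)Y_j)'=-(j+1)(j+d)Y_j$. Integrating it, we get $|\int_0^1Y_j\,dz|\le2\eps\sqrt{D_j}/x_j$. Now \eqref{sob} follows by expanding $|g|$ and using Cauchy--Schwarz, \eqref{sum} and $\||g|\|_*\le\|g\|_*$. For \eqref{dual}, write $|g|=Q|g|+(1-Q)|g|$ and note that $\|(1-Q)|g|\|_2^2\le2\|g\|_*^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pert}]
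By Corollary~\ref{cor:thr}, it suffices to construct a profile with $\tau=1$, $N=0$ and $\alpha=(1+O(\eta))\Theta$. We apply Schauder's theorem on
\[
\mathcal C=\Big\{(\chi,\alpha)\in C[0,1]\times[0,2\Theta]:\ \|\chi\|_\infty\le\sqrt\delta,\ \int_0^1|\chi|\,dz\le\eps\sqrt\delta\Big\}.
\]
Given $(\chi,\alpha)\in\mathcal C$, define $V$ by $V'/V=n/(1+t+\chi)$ and $V(0)=1$. Then $V=b^{-n}e^\phi$ with $\phi=-n\int_0^z\frac{\chi}{1+b\chi}\,dz$, so $p|\phi|\le2\eta$. Set $\rho=(V-1)^{-p}$ and
\[
R=-\frac{(1+t)^{n+d+1}\rho'}{np}=\frac{b^{-\alpha h}e^{-p\phi}}{1+b\chi}\Big(1-\frac1V\Big)^{-p-1}\ge\frac12.
\]

\emph{Step 1: the weight $R$.} Let $\Omega=\{\min(z,b)\le z_0\}$. Lemma~\ref{lem:sob} gives $\Theta\le C\delta\eps^2$, so $\alpha h\log(1/z_0)\le Cd\delta$. Also $1/V\le2\delta$ for $z\ge z_0$. Hence $R=1+O(\eta)$ outside $\Omega$, and $R\le C(z_0/b)^{\alpha h}$ for $b\le z_0$. For $z\le z_0$ we have $1-1/V\ge1-e^{-nz/2}\ge z/(3z_0)$. Since $2p+2\le h/2$, we conclude that $R^2\le C(3z_0/\min(z,b))^{h/2}$ on $\Omega$.

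We bound $\beta$ from below by integrating over $z\le\eps/4$, where $b^{h+\nu}\ge e^{-h}$. This gives
\begin{equation}\label{Omega}
\int_\Omega R^2\,d\mm\le C\Big(\frac{e\sqrt3}{25}\Big)^h\beta\le C\delta\beta.
\end{equation}
Together with $q\le1/\beta$ and $\int b^{-4}d\mm\le C$, it yields $\|R/b\|_2\le C$ and
\[
QR=1+O(\eta),\qquad \int Rb^\nu d\mm=(1+O(\eta))\beta,\qquad \int\frac Rb\,d\mm=(1+O(\eta))\frac{d+1}h.
\]

\emph{Step 2: the map.} Define $\hat\alpha$ and $f$ by
\[
f=\frac{b^{-1}+\chi}{1-\alpha\eps/2}\Big(\frac{\hat\alpha\eps}2-\frac1V\Big),\qquad \int fR\,QR\,d\mm=0.
\]
By Step 1, $\hat\alpha=(1+O(\eta))\Theta$ and $|f|\le C(\beta/b+b^\nu)$. The operator $Q_Rg=Q(Rg)/QR$ is a compact Markov operator on $C[0,1]$. It preserves the measure $R\,QR\,d\mm$, and its only fixed functions are the constants. By the Fredholm alternative there is a unique $\hat\chi\in C[0,1]$ such that $g=\hat\chi+f$ satisfies
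\[
\hat\chi=Q_Rg,\qquad \int g\,d\mm=0.
\]

\emph{Step 3: invariance of $\mathcal C$.} Multiplying $g-Q_Rg=f$ by $gR\,QR$ and integrating, we find
\[
c\|g\|_*^2\le\frac12\iint q\,R(z)R(z')\big(g(z)-g(z')\big)^2d\mm\,d\mm=\int fg\,R\,QR\,d\mm.
\]
The term $\beta/b$ in the bound for $f$ contributes at most $C\beta\eps^{-1/2}\|g\|_*\le C\sqrt{\delta\beta}\,\|g\|_*$. The term $b^\nu$ obeys the same bound, by \eqref{dual} with $S=Rb^\nu$. Hence $\|g\|_*\le C\sqrt{\delta\beta}$. Then \eqref{dual} and \eqref{Omega} give $\int_\Omega R|g|\,d\mm\le C\delta\beta$. From
\[
|\hat\chi|\le C\,Q|g|+C\,Q(1_\Omega R|g|)
\]
and \eqref{sob}, we get $\|\hat\chi\|_\infty\le C\delta$.

To bound the integral of $|\hat\chi|$, note that $\beta q(z,z')\le(1-(\sqrt{bb'}-\sqrt{zz'})^2)^\nu$. If $z'\le z_0$ and $b\ge\eps$, this is at most $(1-b/2)^\nu$. By symmetry, $\int_0^1q(z,z')\,dz\le(\eps+2/n)/\beta\le C\eps/\beta$ for all $z'\in\Omega$. Using \eqref{sob} again, we get $\int_0^1|\hat\chi|\,dz\le C\eps\delta$. Thus $(\hat\chi,\hat\alpha)\in\mathcal C$.

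The functions $\hat\chi$ are equicontinuous, because $q$ is continuous and $\|R\|_1$ and $\|Rg\|_1$ are bounded. The functions $R$, $f$ and $Rf$ are bounded in $L^2(\mm)$, and by dominated convergence they depend continuously on $(\chi,\alpha)$ pointwise. Hence they do so in $L^1(\mm)$. By the uniqueness in Step 2 the map is continuous, so it has a fixed point.

\emph{Step 4: the fixed point gives a profile.} At the fixed point, the definition of $f$ and the relation $np=(n+d)(1-\alpha\eps/2)$ give
\[
(n+d)\rho+t\rho'=-(1+g)\rho'.
\]
Let $\tilde V(t)=\int K(t,s)\rho(s)s^{h-1}ds$ and $H=K_{h+1,\nu}$. By \eqref{shift}, symmetry and homogeneity,
\[
s^{h-1}\partial_tK=\tfrac nh\partial_s(s^hH),\qquad s^{h-1}(n-t\partial_t)K=\tfrac nh\big((n+d)s^hH-\partial_s(s^{h+1}H)\big).
\]
We integrate by parts. There are no boundary terms, since $p<h$ and $np>n+h$. We obtain
\[
\tilde V'=\frac nh\int H\,(-\rho')s^h\,ds,\qquad n\tilde V-t\tilde V'=\frac nh\int H\,(1+g)(-\rho')s^h\,ds.
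\]
Therefore $n\tilde V/\tilde V'-t=1+Q_Rg=1+\chi$, and $\tilde V$ is a multiple of $V$. Subtracting the values at $t=0$ shows that $V-1$ is the required profile.
\end{proof}

\section{Large Powers}

In this section $d$ is fixed, and constants depend only on $d$. We write $x\asymp y$ if $cy\le x\le Cy$. Note that $\Theta\sim2\Gamma(d)n^{-h}/\Gamma(h)$ as $n\to\infty$.

\subsection{The order of the threshold}

\begin{proposition}\label{prop:order}
There is $\eta=\eta(d)>0$ such that $\alpha_c\asymp n^{-h}$ for $n\ge1/\eta$. If in addition $\alpha_c<\alpha\le\eta$, every minimizer has $a\asymp n^{-d}\alpha^{-2}$.
\end{proposition}

Let $\mu$ be a minimizer with $0<\alpha\le\eta$ and $n\ge1/\eta$, where $\eta$ is small. We consider the probability measures
\[
d\pi=\frac{K(t,s)}I\,d\mu(t)\,d\mu(s),\qquad dP_t(s)=\frac{K(t,s)}{V(t)}\,d\mu(s),\qquad d\sigma=\frac{u\,d\mu}{(1-\alpha/2)I}=\varsigma(t)\frac{dt}t.
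\]
Both marginals of $\pi$ equal $\bar\pi=V\mu/I=\frac\alpha2\mu+(1-\frac\alpha2)\sigma$. Let $F$ be the distribution function of $\bar\pi$. The conditional laws $P_t$ decrease stochastically in $t$, since $\omega$ increases. Therefore
\begin{equation}\label{stoch}
P_t([0,S])\le\frac{F(S)}{1-F(t)},\qquad P_t((S,\infty))\le\frac{1-F(S)}{F(t)}.
\end{equation}
The slope $W$ of $V$ satisfies $W\le w$ and
\begin{equation}\label{W}
W(t)=\int\omega(t/s)\,dP_t(s),\qquad n-W(t)=\int\omega(s/t)\,dP_t(s).
\end{equation}
Finally, define $L$ by $L^h=\tau/\alpha=I/(2J)$. Then $L\ge1$, $L^\alpha\le C$, and
\begin{equation}\label{mass}
\int\frac Ju\,d\sigma=\frac{a\,L^{-h}}{2-\alpha}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
\emph{Step 1: tails.} The slope of $\varsigma$ is $h(1-(2-\alpha)w/n)$. It is decreasing and lies in $[-h(1-\alpha),h]$. Since $V/u$ decreases, $1-F(S)\le\sigma((S,\infty))$. By \eqref{stoch}, \eqref{W} and Lemma~\ref{lem:kernel}(c),
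\begin{equation}\label{Wtail}
1-W(t)/n\le\sqrt{S/t}+(1-F(S))/F(t).
\end{equation}
Choose $S$ with $\sigma((S,\infty))=\frac19$. For $t\ge64S$ we get $w\ge3n/4$, so $\varsigma$ has slope at most $-h/4$ there. Hence $\max\varsigma\ge c$. The bound on the slope also gives $\max\varsigma\le C$.

We rescale $t$ so that the maximum is at $t=1$; this preserves all the relations above. Log-concavity in $\log t$ gives $1-F(S)\le CS^{-c}$ for $S\ge1$. Taking $S=\sqrt t$ in \eqref{Wtail}, we find
\begin{equation}\label{slopetail}
0\le\vt\log\big(t^{h(1-\alpha)}\varsigma\big)\le Ct^{-c}\qquad(t\ge1).
\end{equation}
Thus $\varsigma\asymp t^{-h(1-\alpha)}$ and $\bar\pi\asymp\sigma$ on $[1,\infty)$, while $\varsigma\ge ct^h$ on $(0,1]$.

By Minkowski's inequality, $V^{1/k}$ is convex in $r=\sqrt t$. Its logarithmic derivative at $r=1$ is $W(1)/n\le1/(2-\alpha)\le\frac23$. It follows that $\frac1k\log V$ is $2$-Lipschitz in $r\in[0,1]$. As $k(p-1)\le2d$, we get $u(1)^{p-1}\le CJ^{p-1}$. Therefore
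\begin{equation}\label{lowtail}
\varsigma(t)\le Ct^h(J/u)^{p-1},\qquad F(t)\le C(L^{-h}+t^h).
\end{equation}
For the second bound we used \eqref{mass} on the set $\{u\le J\}$.

\emph{Step 2: upper bound.} Since $V(s)\ge s^n$, we have $P_0\le2L^h\bar\pi$. By Step 1, $P_0([0,CL])\ge\frac12$. Hence
\begin{equation}\label{ulow}
\frac{u(t)}J\ge\frac{V(t)}J-1\ge\frac12\Big(K\Big(\frac t{CL}\Big)-1\Big).
\end{equation}
Lemma~\ref{lem:kernel}(c) gives $\log K\ge c\min\{n^2t,n\sqrt t\}$ for $t\le1$. Also $K\ge(1+t)^n$ and $1<p\le\frac54<h$. So $\int_0^\infty(K-1)^{-p}t^{h-1}dt\le Cn^{-d}$. Combining \eqref{mass}, \eqref{lowtail} and \eqref{ulow}, we obtain
\begin{equation}\label{upper}
a\le C(L/n)^d\le Cn^{-d}\alpha^{-2}.
\end{equation}
Taking for $\alpha$ a large multiple of $n^{-h}$ shows that $\alpha_c\le Cn^{-h}$.

\emph{Step 3: growth of the potential.} Let $1\le s\le cL$. By \eqref{stoch}, Step 1 and \eqref{lowtail}, we have $P_s([0,c/s])\le\frac12$ and $P_{1/s}((Cs,\infty))\le\frac12$. Then \eqref{W} and Lemma~\ref{lem:kernel}(c) give
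\begin{equation}\label{growth}
\min\{n-W(s),\,W(1/s)\}\ge\tfrac12\omega(c/s^2)\ge cn/s-h.
\end{equation}

\emph{Step 4: lower bound.} Assume $\tau=1$. Let $S=c_1\min\{n,L\}$, with $c_1$ so small that \eqref{growth} gives $n-W(s)\ge cS/s$ on $[1,S]$. For small $\eta$ we have $S\ge2$. The function $U(s)=V(s)/s^n$ is decreasing, and $U(s)\ge U(S)e^{c(S/s-1)}$ on $[1,S]$. Since $P_0$ is proportional to $\bar\pi/U$ and $1-F(S)\ge cS^{-h}$,
\[
dP_0\le C(S/s)^he^{-cS/s}\,\frac{ds}s\qquad\text{on }[1,S].
\]
Take $t=S/n^2$. Then $K(t/s)\le(1+\sqrt{t/s})^k\le e^{2\sqrt{S/s}}$, and so
\[
V(t)\,P_t((1,\infty))=J\int_{s>1}K(t/s)\,dP_0(s)\le CJ.
\]
For small $\eta$, \eqref{stoch} and \eqref{lowtail} give $P_t((1,\infty))\ge c$. Thus $u\le CJ$ on $(0,t)$, and \eqref{mass} yields
\[
a\alpha\ge ct^h\ge cn^{-d}\min\{n^h,1/\alpha\}.
\]
As $a\le1$, this implies first $\alpha\ge cn^{-h}$, and then $a\ge cn^{-d}\alpha^{-2}$.
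\end{proof}

\subsection{The limiting system}

Let $\Phi(z)=\sum_{j\ge0}\frac{\Gamma(h)z^j}{j!\,\Gamma(h+j)}$, which is the spherical average of $e^{2\sqrt z\cos\theta}$. Then $K(z/n^2)\to\Phi(z)$, and both functions are at most $e^{2\sqrt z}$. The slope $\varphi$ of $\Phi$ is increasing, and $\varphi\sim\sqrt z$ at infinity. Given $\tau\in[0,1]$ and $M\ge0$, we consider
\begin{equation}\label{limsys}
\begin{aligned}
Z\,\sV(\xi)&=\int\Phi(\xi\zeta)\,dg(\zeta),&\qquad dg&=\frac{\zeta^{h-1}d\zeta}{\sU(\zeta)},\\
Z\,\sU(\zeta)&=\int\Phi(\xi\zeta)\,df(\xi),& df&=M\delta_0+\frac{\xi^{h-1}d\xi}{\sV(\xi)-\tau}.
\end{aligned}
\end{equation}
By a solution we mean a triple $(\sU,\sV,Z)$ with $\sU(0)=\sV(0)=1$ and $ce^{cx}\le\sU(x),\sV(x)\le Ce^{Cx}$ for some $c,C>0$. For $\tau=M=0$, one solution is $\sU=\sV=\exp$ with $Z=\Gamma(h)$.

\begin{proposition}\label{prop:limit}
System \eqref{limsys} has a solution with $\tau=1$ and $M=0$, and $\lim_{k\to\infty}\alpha_c/\Theta=Z/\Gamma(h)>1$.
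\end{proposition}

We need a compactness lemma and a comparison lemma.

\begin{lemma}\label{lem:compact}
Consider minimizers with $n\to\infty$, $\alpha\asymp n^{-h}$ and $L\asymp n$. Along a subsequence, $\alpha/\Theta\to\tau Z/\Gamma(h)$ for a solution of \eqref{limsys}. Here $\tau$ is the limit of the parameters in \eqref{EL}, and $M=Z\lim(1-a)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the region $t\asymp1$.} We keep the normalization above and work with $x=\log t$. Along a subsequence, $\varsigma$ converges locally uniformly to a positive log-concave probability density $\varsigma_\infty$. Also $\pi$ converges weakly to a coupling of $\varsigma_\infty dx$ with itself.

Since $K^{1/k}\to1+\sqrt t$, convexity gives $\omega/n\to\sqrt t/(1+\sqrt t)$. Lemma~\ref{lem:kernel}(a) then shows that $\vt\omega/n$ is bounded below on compact sets. For disjoint compact intervals $X_1<X_2$ and $Y_1<Y_2$, the product form of $\pi$ therefore gives
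\[
\pi(X_1\times Y_1)\,\pi(X_2\times Y_2)\le e^{-c'n}\,\pi(X_1\times Y_2)\,\pi(X_2\times Y_1)
\]
for some $c'>0$. So the limiting coupling is carried by the graph of the decreasing involution $T$ with $\varsigma_\infty(T)T'=-\varsigma_\infty$.

By \eqref{W} and monotonicity, $W/n\to(1+e^{(T-x)/2})^{-1}$ locally uniformly. In particular $u/V\to1$ locally uniformly, and $(\log\varsigma_\infty)'=-h\tanh\frac{x-T}4$. It follows that $\varsigma_\infty\circ T$ and $\varsigma_\infty$ have the same derivative, so they agree. Hence $T'=-1$, and $T=-x$ by our normalization. We conclude that
\[
\varsigma_\infty=\sB^{-1}t^h(1+t)^{-d},\qquad \sB=\Gamma(h)^2/\Gamma(d).
\]

\emph{Step 2: the two ends.} Put $t=\xi/n$ and $s=n/\zeta$, and define
\[
\sV_n(\xi)=V(t)/J,\qquad \sU_n(\zeta)=V(s)/s^n,\qquad Z_n=\sB n^hJ/I\asymp1.
\]
By \eqref{slopetail}, Step 1 and $n^\alpha\to1$, we have $s^h\varsigma(s)\to1/\sB$ for fixed $\zeta>0$. The function $t^{-h}\varsigma(t)(u/V)^{p-1}$ is a multiple of $V^{1-p}$. Its logarithm is therefore uniformly Lipschitz in $\sqrt t\in[0,1]$, and by Step 1 the function tends to $1/\sB$ for fixed $\xi>0$. Consequently
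\[
Z_n\,dP_0=\frac{(1+o(1))\,\zeta^{h-1}d\zeta}{\sU_n},\qquad
Z_n\,d\mu=Z_n(1-a)\delta_0+\frac{(1+o(1))\,\xi^{h-1}d\xi}{\sV_n(1-\tau/\sV_n)^p}.
\]
The factors $1+o(1)$ converge pointwise and are bounded on $(0,n]$. On that interval, \eqref{growth} gives $\sU_n(x),\sV_n(x)\ge ce^{cx}$, and \eqref{ulow} gives $\sV_n-1\ge c\min\{\xi,1\}$. These bounds dominate the integrals in
\[
\sV_n(\xi)P_t((1,\infty))=\int_{\zeta<n}K\Big(\frac{\xi\zeta}{n^2}\Big)dP_0,\qquad
\sU_n(\zeta)P_s([0,1])=\int_{\xi\le n}K\Big(\frac{\xi\zeta}{n^2}\Big)d\mu.
\]
By \eqref{stoch}, the two probabilities on the left are at least $c$ for large $n$. Hence $\limsup\sU_n(x)$ and $\limsup\sV_n(x)$ are at most $Ce^{Cx}$. The slopes $W(t)$ and $n-W(s)$ of $\sV_n$ and $\sU_n$ are increasing, so they stay bounded for fixed $\xi$ and $\zeta$. By \eqref{W},
\[
P_t([0,1])\le\frac{W(t)}{\omega(t)}\to0,\qquad P_s((1,\infty))\le\frac{n-W(s)}{\omega(1/s)}\to0.
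\]
Helly's theorem and dominated convergence now produce a solution of \eqref{limsys}. The limit of $\alpha/\Theta$ follows from $\alpha=2\tau Z_n/(\sB n^h)$.
\end{proof}

\begin{lemma}\label{lem:limcomp}
If two solutions of \eqref{limsys} have $\tau_1=1$ and $M_2=0$, then $\sU_1\le\sU_2$. In particular $Z_1\ge Z_2$.
\end{lemma}

\begin{proof}
We first show that $\vt\log\sU\sim\zeta$ at infinity for every solution. The measure $\Pi=Z^{-1}\Phi(\xi\zeta)\,df\,dg$ has marginals $\sV f$ and $\zeta^{h-1}d\zeta$. Its conditional laws increase stochastically. The conditional means of $\varphi(\xi\zeta)$ are the slopes of $\sV$ and $\sU$, which grow at most linearly. So for large $r$, the conditional mean of $\sqrt\zeta$ given $\xi\le r$ is at most $C\sqrt r$. The same holds with the variables exchanged.

Shrink both variables by the factor $r$, divide $\Pi$ by $r^h$, and let $r\to\infty$. By the bound just proved, every vague limit has both marginals equal to $x^{h-1}dx$. Since $r^{-1}\log\Phi(r^2\xi\zeta)\to2\sqrt{\xi\zeta}$, the argument in Step 1 of Lemma~\ref{lem:compact} shows that its support is nondecreasing. So the limit is carried by the diagonal. By stochastic monotonicity, both conditional laws of $\zeta/\xi$ tend to $\delta_1$ at infinity.

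Fatou's lemma now gives $\log\sU(x),\log\sV(x)\ge(1-o(1))x$. Inserting the bound for $\sV$ into \eqref{limsys} gives $\log\sU\le(1+o(1))\zeta$. Convexity in $\log\zeta$ yields $\vt\log\sU\sim\zeta$.

Let $y_i$ be the slope of $\sU_i$. Then $y_i/\zeta$ is positive and continuous on $[0,\infty]$, with value $1$ at infinity. The set of $\lambda>1$ with $y_1(\zeta)\le y_2(\lambda\zeta)$ for all $\zeta$ is therefore nonempty and closed in $(1,\infty)$. We show that it is open.

Take such a $\lambda$. The pair $\sU_2(\lambda\zeta)$, $\sV_2(\xi/\lambda)$ solves \eqref{limsys} up to constant factors, and $\sU_2(\lambda\zeta)/\sU_1(\zeta)$ is nondecreasing and not constant. The slope of $\Phi-1$ is strictly increasing. By Chebyshev's inequality and $\tau_2\le1$, the quotient $(\sV_1(\xi)-1)/(\sV_2(\xi/\lambda)-\tau_2)$ is strictly increasing. We apply Chebyshev's inequality once more, to the second equation, where an atom $M_1\delta_0$ only lowers $y_1$. This gives $y_1(\zeta)/\zeta<y_2(\lambda\zeta)/\zeta$ on $[0,\infty)$. The inequality is also strict at infinity, so the set is open.

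Letting $\lambda\downarrow1$, we get $\sU_1\le\sU_2$. Finally, $Z_i=\int\zeta^{h-1}\sU_i^{-1}d\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Take minimizers with $\alpha=(1+1/n)\alpha_c$ along a sequence realizing $\liminf\alpha_c/\Theta$. They have $\tau=1$. Take also minimizers with $\alpha=(1-1/n)\alpha_c$ along a sequence realizing the upper limit. They have $a=1$. In both cases $L\asymp n$, by Proposition~\ref{prop:order} and \eqref{upper}. The two lemmas give
\[
\liminf_{k\to\infty}\frac{\alpha_c}\Theta=\frac{Z_1}{\Gamma(h)}\ge\frac{\tau_2Z_2}{\Gamma(h)}=\limsup_{k\to\infty}\frac{\alpha_c}\Theta.
\]
So the limit exists, and the second solution has $\tau_2=1$ and $M_2=0$.

Comparing this solution with the exponential one gives $\sU_2\le\exp$ and $Z_2\ge\Gamma(h)$. Equality would force $\sU_2=\sV_2=\exp$. Then $Z_2=\int_0^\infty\frac{\xi^{h-1}}{e^\xi-1}\,d\xi>\Gamma(h)$, a contradiction.
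\end{proof}

\end{document}
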